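\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Non-round convex solutions to overdetermined problems]{Non-round convex solutions to overdetermined problems in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Serrin's overdetermined problem for translation invariant elliptic equations without rotational invariance. In the plane, a theorem of Mira gives rigidity among simply connected domains. We prove that this rigidity fails in every dimension $n\geq 3$, even among uniformly convex domains. A generic small deformation of the unit ball solves Serrin's problem for some uniformly elliptic quasilinear equation solved by all unit balls, unless comparison with these balls forbids it. The proof rests on a characterization of the Cauchy data of nondivergence elliptic equations. We also show that a convex domain is not determined by its Neumann data as a function of the normal, for the torsion equation in large even dimensions and for a concave fully nonlinear equation in every dimension $n\geq 4$.
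\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a smooth map from $\R^n$ to the positive definite symmetric matrices. We call $A$ \emph{normalized} if $\tr A\equiv n$. For a normalized $A$, we study the overdetermined problem
\begin{equation}\label{Eq:main}
\left\{
\begin{aligned}
&A^{ij}(\nabla u)\,u_{ij}=n &\text{in }&~\Omega,\\
&u=0 &\text{on }&~\partial\Omega,\\
&u_\nu=1 &\text{on }&~\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\R^n$ is a smooth bounded domain with outward unit normal $\nu$. The problem is invariant under translations. For every such $A$, each unit ball carries the solution $u=(|x-x_0|^2-1)/2$. The question is whether there are other solutions.

Serrin \cite{Serrin} proved by moving planes that there are none for the Laplacian and for rotationally invariant quasilinear operators. Silvestre and Sirakov \cite{SS15} and Sirakov \cite{Sirakov} extended this to rotationally invariant fully nonlinear operators. Weinberger \cite{Weinberger} gave a second proof for the Laplacian, based on a $P$-function. Brandolini, Nitsch, Salani and Trombetti \cite{BNST} treated the $k$-Hessian equations by integral identities, and Gao, Ma and Yang \cite{GMY} treated Hessian and Hessian quotient equations in space forms. For Hessian quotients on star-shaped domains, the argument of \cite{GMY} uses neither reflections nor integral identities. It only applies the maximum principle to two auxiliary functions. One may therefore ask whether, on convex domains at least, rigidity follows from ellipticity, translation invariance and the presence of the round solutions.

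In the plane it does. Mira \cite{Mira} proved an analogue of Hopf's theorem for elliptic equations $F(D^2u,\nabla u)=0$ with no rotational invariance; see also \cite{EM,GM}. His theorem implies that, for $n=2$ and every normalized $A$, a simply connected domain on which \eqref{Eq:main} is solvable is a unit disc. The proof uses the Poincar\'e--Hopf theorem and is confined to dimension two. To our knowledge, the higher dimensional case has remained undecided even for convex domains. There was some reason to expect rigidity for $n=3$, since Alexandrov's uniqueness theorem holds for closed convex surfaces in $\R^3$ under uniform ellipticity \cite{HNY}.

Our first result shows that rigidity fails for all $n\geq3$, and it determines the generic directions in which it fails. Let $S$ be the unit sphere of $\R^n$. For $h\in C^\infty(S)$ and small $\varepsilon$, let $\Omega_\varepsilon$ be the smooth uniformly convex domain with support function $1+\varepsilon h$.

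\begin{theorem}\label{Th:main}
Let $n\geq3$, and let $h\in C^\infty(S)$ be such that the tensor $\nabla_S^2h+hI$ vanishes nowhere.
\begin{itemize}
\item[(i)] Suppose that $h-\ell$ changes sign on $S$ for every linear function $\ell$. Then for all small $\varepsilon\neq0$ there is a normalized $A$ for which \eqref{Eq:main} has a uniformly convex solution $u\in C^\infty(\overline{\Omega}_\varepsilon)$. Moreover, $A(\xi)=I$ for $|\xi|\geq2$, and the ellipticity constants of $A$ do not depend on $\varepsilon$.
\item[(ii)] Otherwise, for small $\varepsilon\neq 0$, problem \eqref{Eq:main} has no solution in $C^2(\overline{\Omega}_\varepsilon)$ for any normalized $A$.
\end{itemize}
\end{theorem}

\begin{remark}
The assumption on $\nabla_S^2h+hI$ says that no unit sphere osculates $\partial\Omega_\varepsilon$. Since $n(n-1)/2>n-1$, jet transversality shows that it holds for an open dense set of functions $h$. The condition in (i) says that $\Omega_\varepsilon$ neither contains nor is contained in a unit ball. It is automatic when $h$ has mean zero. An explicit example is $h=1-nx_n^2$, for which $\nabla_S^2h+hI$ has the eigenvalue $1+nx_n^2>0$. The corresponding domains $\Omega_\varepsilon$ are not balls.
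\end{remark}

For the Hessian quotient $\sigma_n/\sigma_{n-1}$, a single equation works for the whole family.

\begin{theorem}\label{Th:quot}
Let $n$ and $h$ be as in Theorem \ref{Th:main}(i). There is a normalized $a$ such that, for all small $\varepsilon$, the problem
\[
\frac{\sigma_n}{\sigma_{n-1}}\big(a(\nabla u)^{-1}D^2u\big)=\frac1n\ \text{ in }\Omega_\varepsilon,\qquad u=0,\ \ u_\nu=1\ \text{ on }\partial\Omega_\varepsilon
\]
has a smooth uniformly convex solution.
\end{theorem}

For $a\equiv I$ this is a Euclidean case of the problem in \cite{GMY}, and convex solutions exist only on balls. For the field $a$ of Theorem \ref{Th:quot}, the ball is not even an isolated solution modulo translations.

Both theorems come from a result on linear equations. Let $B$ be the open unit ball and $r=|x|$. For $h,k\in C^\infty(S)$ and $x\in S$, put
\begin{equation}\label{Eq:lT}
\ell_x(z)=h(x)+\big(\nabla_Sh(x)+k(x)x\big)\cdot(z-x),\qquad T(x)=\nabla_S^2h(x)+k(x)I.
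\end{equation}

\begin{theorem}\label{Th:Cauchy}
Let $n\geq3$, and suppose that $T$ vanishes nowhere on $S$. The following are equivalent.
\begin{itemize}
\item[(i)] There are $H\in C^\infty(\overline B)$ and a smooth positive definite matrix field $a$ on $\overline B$ such that $a^{ij}H_{ij}=0$ in $B$, and $H=h$, $H_r=k$ on $S$.
\item[(ii)] For every $x\in S$, the function $h-\ell_x$ changes sign on $S$.
\end{itemize}
\end{theorem}

Thus the Hopf lemma is the only restriction on generic Cauchy data. Some assumption on $T$ is needed: by unique continuation, a solution whose data agree with those of an affine function on an open subset of $S$ is affine.

To prove Theorem \ref{Th:Cauchy}, we let the diffusion run along finitely many thin tubes. One family of tubes raises $H_r$ on a part of $S$, and another lowers it on a different part. The two families can be made disjoint because $n\geq3$, and this is the only use of the dimension. We then correct $H_r$ exactly in a thin collar. The first step localizes the known fact that Pucci-type equations with large ellipticity ratio approximate the convex envelope \cite{OS}. The second exploits the freedom in the choice of coefficients for a function with indefinite Hessian, in the spirit of Safonov's example \cite{Safonov}.

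We next turn to equations that do not involve the gradient. Mira's theorem also allows Neumann data $u_\nu=g(\nu)$ induced by a suitable convex model solution, and it then gives uniqueness up to translations. In high dimensions such uniqueness fails for the torsion equation itself.

\begin{theorem}\label{Th:torsion}
There is an integer $p_0$ with the following properties.
\begin{itemize}
\item[(i)] Let $n=2p$ with $p\geq p_0$. There are a positive $g\in C^\infty(S)$ and two smooth uniformly convex domains in $\R^n$, not translates of each other, on each of which the problem
\begin{equation}\label{Eq:g}
\Delta u=2p\ \text{ in }\Omega,\qquad u=0,\ \ u_\nu=g(\nu)\ \text{ on }\partial\Omega
\end{equation}
has a smooth uniformly convex solution.
\item[(ii)] Let $n=n_1+n_2$ with $n_1,n_2\geq2$, and let $p\geq\max\{p_0,n_1,n_2\}$. The same holds in $\R^n$ when $\Delta u$ is replaced by $F(D^2u)$, where
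\[
F(M)=\tr M+(p-n_1)\lambda_{\min}(M')+(p-n_2)\lambda_{\min}(M'')
\]
and $M'$, $M''$ are the diagonal blocks of $M$ of sizes $n_1$, $n_2$.
\end{itemize}
\end{theorem}

The operator in (ii) is concave and uniformly elliptic. The proof is a symmetry breaking argument of Crandall--Rabinowitz type \cite{CR}, in which the data $g$ keep a symmetry that the domain loses. Nonuniqueness for the related geometric problem, in which the mean curvature of a convex hypersurface in $\R^4$ is prescribed as a function of the normal, is the subject of the recent preprint \cite{Local}.

\begin{remark}
Two questions are not settled here. We do not know whether a non-round convex domain can occur with \emph{constant} Neumann data for a uniformly elliptic equation $F(D^2u)=0$. We also do not know whether Theorem \ref{Th:torsion}(i) holds in low dimensions $n\geq3$.
\end{remark}

Section \ref{Sec:prelim} collects preliminary facts. In Section \ref{Sec:normal} we construct solutions whose normal derivative lies on a prescribed side of $k$. Theorem \ref{Th:Cauchy} is proved in Section \ref{Sec:Cauchy}, and Theorems \ref{Th:main} and \ref{Th:quot} in Section \ref{Sec:main}. Section \ref{Sec:eigen} studies an eigenvalue problem, which is used in Section \ref{Sec:torsion} to prove Theorem \ref{Th:torsion}.

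\section{Notation and preliminaries}\label{Sec:prelim}

For symmetric matrices we write $P:M=\tr(PM)$. A symmetric matrix is \emph{indefinite} if it has both a positive and a negative eigenvalue. A \emph{coefficient field} is a smooth field of positive definite symmetric matrices. If $a$ is positive definite and $a:M=0$, then $M$ is zero or indefinite.

\subsection{Cauchy data}

Fix $h,k\in C^\infty(S)$. If $H=h$ and $H_r=k$ on $S$, then $\ell_x$ is the first order Taylor polynomial of $H$ at $x\in S$, and $T(x)$ is the restriction of $D^2H(x)$ to $x^\perp$. The following estimates do not depend on the equation.

\begin{lemma}\label{Th:affine}
There is $C\geq1$, depending only on $h$ and $k$, with the following property. If $a$ is a coefficient field on $\overline B$, $a:D^2H=0$ in $B$ and $H=h$ on $S$, then for $x,z\in S$ and $w\in\overline B$,
\begin{gather}
|(H-\ell_x)(w)|\leq C(1-x\cdot w)\leq C|w-x|,\label{Eq:aff1}\\
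|(H-\ell_x)(w)-(h-\ell_x)(z)|\leq C|w-z|.\label{Eq:aff2}
\end{gather}
\end{lemma}

\begin{proof}
On $S$, the function $h-\ell_x$ vanishes to second order at $x$, and $|w-x|^2=2(1-x\cdot w)$. So \eqref{Eq:aff1} holds for $w\in S$. Since $1-x\cdot w$ is affine in $w$, the maximum principle extends it to $\overline B$. For \eqref{Eq:aff2}, write $H-\ell_x=(H-\ell_z)+(\ell_z-\ell_x)$ and enlarge $C$.
\end{proof}

\subsection{Indefinite Hessians}

\begin{lemma}\label{Th:coeff}
Let $H$ be smooth on a closed ball, and let $O$ be a relatively open subset on which $a_0:D^2H=0$ for some coefficient field $a_0$. If $D^2H$ is indefinite at every point outside $O$, then $a:D^2H=0$ for some coefficient field $a$ on the whole ball.
\end{lemma}

\begin{proof}
If $D^2H(x_0)$ is indefinite, choose positive definite matrices $P_\pm$ with $\pm P_\pm:D^2H(x_0)>0$. Near $x_0$,
\[
(P_+:D^2H)\,P_--(P_-:D^2H)\,P_+
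\]
is a coefficient field which annihilates $D^2H$. Patch these fields and $a_0$ by a partition of unity.
\end{proof}

\subsection{A fully nonlinear Dirichlet problem}

Let $G(M)=-\log\big(\frac1n\tr e^{-M}\big)$. This function is smooth and concave, and
\[
G(0)=0,\qquad 0\leq DG\leq I,\qquad G(M)\leq\lambda_{\min}(M)+\log n.
\]
Given $\Lambda>0$ and $\chi_\pm\in C_c^\infty(\R^n;[0,1])$ with disjoint supports, set
\begin{equation}\label{Eq:F}
F_\Lambda(x,M)=\tr M+\chi_+(x)\,G(\Lambda M)-\chi_-(x)\,G(-\Lambda M).
\end{equation}

\begin{lemma}\label{Th:exist}
The problem $F_\Lambda(x,D^2H)=0$ in $B$, $H=h$ on $S$, has a solution $H\in C^\infty(\overline B)$. It satisfies $a:D^2H=0$ for a coefficient field $a$ on $\overline B$.
\end{lemma}

\begin{proof}
The operator is smooth, and it satisfies
\[
F_\Lambda(x,0)=0,\qquad I\leq D_MF_\Lambda\leq(1+\Lambda)I,\qquad |D_xF_\Lambda|\leq C_\Lambda|M|.
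\]
Since the supports of $\chi_\pm$ are disjoint, every point has a neighbourhood in which $F_\Lambda$ is concave in $M$ or convex in $M$. The interior and boundary $C^{2,\alpha}$ estimates for concave or convex uniformly elliptic equations are local; see \cite[Theorems 6.6 and 8.1]{CC} and \cite[Theorem 1.4]{SS14}. Together with the maximum principle, they bound solutions in $C^{2,\alpha}(\overline B)$ for some $\alpha>0$. The bound is uniform when $\chi_\pm$ are replaced by $s\chi_\pm$, $0\leq s\leq1$. The method of continuity and Schauder theory now give a smooth solution. Finally, take $a=\int_0^1D_MF_\Lambda(x,sD^2H)\,\mathrm{d}s$.
\end{proof}

\section{Control of the normal derivative}\label{Sec:normal}

\begin{proposition}\label{Th:sign}
Let $n\geq3$, and suppose that $h-\ell_x$ changes sign on $S$ for every $x\in S$. Let $U_+,U_-\subset S$ be disjoint compact sets. Then there are a coefficient field $a$ on $\overline B$ and $H\in C^\infty(\overline B)$ such that
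\[
a:D^2H=0\ \text{ in }B,\qquad H=h\ \text{ on }S,\qquad H_r>k\ \text{ on }U_+,\qquad H_r<k\ \text{ on }U_-.
\]
\end{proposition}

\begin{proof}
We take $H$ from Lemma \ref{Th:exist}, for suitable $\chi_\pm$ and large $\Lambda$. Lemma \ref{Th:affine} applies to $H$, with $C$ independent of these choices. All the constants below are fixed before $\Lambda$.

\emph{Step 1. Choice of $\chi_\pm$.} By compactness there is $\gamma\in(0,1)$ such that, for every $x\in S$,
\[
\min_S(h-\ell_x)\leq-4\gamma,\qquad \max_S(h-\ell_x)\geq4\gamma.
\]
Put $d=\gamma/C<1$. For $x\in U_\pm$, choose $z_x\in S$ with $\pm(h-\ell_x)(z_x)\leq-4\gamma$, and let $y_x=(1-d)z_x$. By \eqref{Eq:aff2},
\begin{equation}\label{Eq:end}
\pm(H-\ell_x)(w)\leq-2\gamma\qquad\text{if }x\in U_\pm\text{ and }|w-y_x|\leq d.
\end{equation}

Choose $\rho\in(0,1)$ with $\rho+2\rho/d<\dist(U_+,U_-)$. The sets
\[
N_\pm=\{w\in\overline B:\dist(w,U_\pm)\leq\rho\}
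\]
are disjoint. For $x\in U_\pm$, the segment $[x,y_x]$ does not meet $N_\mp$. Indeed, the point $(1-\theta)x+\theta y_x$ has norm at most $1-\theta d$. If it lies in $N_\mp$, then $\theta\leq\rho/d$. The point is then within $2\rho/d$ of $x$, which contradicts the choice of $\rho$.

Put $t=\rho/4$. Choose $\kappa>0$ such that
\[
\kappa\leq\rho/8,\qquad 2\kappa\leq d,\qquad 2C\kappa\leq\gamma t/4,
\]
and such that $|\ell_x-\ell_{x'}|\leq\gamma t/4$ on $\overline B$ whenever $|x-x'|\leq\kappa$. Take finitely many points $x_j\in U_+\cup U_-$ such that each point of $U_\pm$ is within $\kappa$ of some $x_j\in U_\pm$.

Since $n\geq3$, segments in general position are disjoint. We can therefore choose distinct points $\hat x_j,\hat y_j\in B$, within $\kappa$ of $x_j$ and $y_{x_j}$ respectively, such that the segments $I_j=[\hat x_j,\hat y_j]$ are pairwise disjoint and $I_j\cap N_\mp=\emptyset$ when $x_j\in U_\pm$. The compact sets
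\[
\Sigma_\pm=N_\pm\cup\bigcup_{x_j\in U_\pm}I_j
\]
are disjoint. Choose $\chi_\pm$ with disjoint supports and equal to $1$ on a neighbourhood $O_\pm$ of $\Sigma_\pm$.

It suffices to prove that $H_r>k$ on $U_+$ for large $\Lambda$. The other inequality follows by applying the same argument to $-H$, which exchanges the roles of $\chi_+$ and $\chi_-$.

We use the following comparison. Let $\psi$ be a quadratic polynomial with $\lambda_{\min}(D^2\psi)<0$, and let $R\subset\overline B\cap O_+$ be compact. If
\begin{equation}\label{Eq:super}
\Delta\psi+\Lambda\,\lambda_{\min}(D^2\psi)+\log n<0,
\end{equation}
then $F_\Lambda(\cdot,D^2\psi)<0$ on $R$. So $H-\psi$ has no interior maximum in $R$, and $H\leq\psi$ on $\partial R$ implies $H\leq\psi$ on $R$. Note that \eqref{Eq:super} holds for all large $\Lambda$.

\emph{Step 2. An estimate along $I_j$.} Fix $j$ with $x_j\in U_+$. Write $w=\hat x_j+\theta(\hat y_j-\hat x_j)+\omega$ with $\omega\perp I_j$. Choose $\delta\in(0,\kappa]$ so small that the cylinder $R=\{0\leq\theta\leq1,\ |\omega|\leq\delta\}$ lies in $B\cap O_+$. Let
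\[
\psi=\ell_{x_j}+\frac{\gamma t}4-2\gamma\theta+\frac\gamma4\,\theta(1-\theta)+\frac{2C+2\gamma}{\delta^2}\,|\omega|^2.
\]
On $\partial R$ we have the following bounds.
\begin{itemize}
\item On the face $\theta=0$, \eqref{Eq:aff1} gives $H-\ell_{x_j}\leq2C\kappa\leq\gamma t/4$.
\item On the face $\theta=1$, \eqref{Eq:end} gives $H-\ell_{x_j}\leq-2\gamma$.
\item On the lateral boundary, \eqref{Eq:aff1} gives $H-\ell_{x_j}\leq2C$.
\end{itemize}
Hence $H\leq\psi$ on $\partial R$. Since $\psi$ is strictly concave along $I_j$, we get $H\leq\psi$ on $R$ for large $\Lambda$.

At the point $q_j=(1-t)\hat x_j+t\hat y_j$ we have $\psi-\ell_{x_j}\leq-3\gamma t/2$. By the continuity of $\psi$ and the choice of $\kappa$, there is $\delta_j>0$, independent of $\Lambda$, such that
\begin{equation}\label{Eq:q}
(H-\ell_x)(w)\leq-\gamma t\qquad\text{if }|w-q_j|\leq\delta_j,\ x\in S,\ |x-x_j|\leq\kappa.
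\end{equation}

\emph{Step 3. The estimate at the boundary.} Let $x\in U_+$, and choose $x_j\in U_+$ with $|x-x_j|\leq\kappa$. Put $q=q_j$ and $s_0=1-x\cdot q$. Then
\[
|q-x|\leq2t+2\kappa\leq3\rho/4,\qquad 0<1-|q|\leq s_0\leq2.
\]
This time we write
\[
w=x+\theta(q-x)+\omega,\qquad \omega\perp x,\qquad \theta=(1-x\cdot w)/s_0.
\]
Fix $\delta\leq\min\{\delta_j,\rho/4\}$, depending only on $j$, with $2\delta+\delta^2<1-|q|^2$. Consider the solid paraboloid $R=\{0\leq\theta\leq1,\ |\omega|^2\leq\delta^2\theta\}$ with vertex $x$. For $w\in R$,
\[
|w|^2\leq1-\theta\,(1-|q|^2-2\delta-\delta^2)\leq1,\qquad |w-x|\leq\rho.
\]
Thus $R\subset N_+$. Let
\[
\psi=\ell_x-\frac{\gamma t}2(\theta+\theta^2)+\frac{2C+\gamma t}{\delta^2}\,|\omega|^2.
\]
On the face $\theta=1$ we have $H\leq\psi$ by \eqref{Eq:q}. On the lateral boundary, \eqref{Eq:aff1} gives $H-\ell_x\leq2C\theta\leq\psi-\ell_x$.

We have $D^2\psi(q-x,q-x)=-\gamma t$, so $\lambda_{\min}(D^2\psi)\leq-\gamma t/4$. Also $\Delta\psi$ is bounded independently of $x$, because $s_0\geq1-|q_j|$ and there are finitely many $j$. So one large $\Lambda$ gives \eqref{Eq:super} for all $x\in U_+$. Then $H\leq\psi$ on $R$, with equality at $x$.

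Now differentiate at $x$ in the direction $q-x$. Since $\nabla(H-\ell_x)(x)=(H_r-k)(x)\,x$, we obtain
\[
-s_0\,(H_r-k)(x)\leq-\gamma t/2.
\]
Hence $H_r(x)>k(x)$.
\end{proof}

\section{Proof of Theorem \ref{Th:Cauchy}}\label{Sec:Cauchy}

Assume (i), and suppose that $h-\ell_x$ does not change sign for some $x$. Then $H-\ell_x$ has an extremum over $\overline B$ at $x$, where its gradient vanishes. By the Hopf lemma $H\equiv\ell_x$, so $T\equiv0$. This contradiction proves (ii).

Now assume (ii). Choose a smooth function $H_1$ on $\R^n$ with $H_1=h$, $\partial_rH_1=k$ and $\Delta H_1=0$ on $S$. The last condition only prescribes $\partial_r^2H_1$. On $S$ the matrix $D^2H_1$ is trace-free, and it is nonzero because $T\neq0$. So it is indefinite in a neighbourhood of $S$.

Condition (ii) and the condition $T\neq0$ are stable under small smooth perturbations of $(h,k)$. They therefore hold for the Cauchy data of $H_1(r_0\,\cdot)$ on $S$ when $r_0<1$ is close to $1$. After this rescaling we may assume the following:
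\begin{itemize}
\item $D^2H_1$ is indefinite on the shell $1\leq r\leq r_1$, where $r_1=1/r_0$;
\item the Cauchy data of $H_1$ on $S$, again called $(h,k)$, satisfy (ii) and $T\neq0$.
\end{itemize}
It remains to find a solution of an equation $a:D^2H=0$ on $\{r\leq r_1\}$ which equals $H_1$ near $r=r_1$.

The sets $U_+=\{T\geq0\}$ and $U_-=\{T\leq0\}$ are compact, and they are disjoint since $T\neq0$. Let $a_0$ and $H_0$ be given by Proposition \ref{Th:sign}, and extend $H_0$ smoothly to $\R^n$. Write $H_1-H_0=(r-1)E$, where $E$ is smooth away from the origin. On $S$ we have $E=k-\partial_rH_0$, so $E<0$ on $U_+$ and $E>0$ on $U_-$.

For $x\in S$ and $0\leq\theta\leq1$, let $M_\theta(x)=(1-\theta)D^2H_0(x)+\theta D^2H_1(x)$. Its restriction to $x^\perp$ is $T(x)-(1-\theta)E(x)I$. If $E(x)\leq0$, then $x\notin U_-$, so $T(x)$ has a positive eigenvalue. The case $E(x)\geq0$ is symmetric. Therefore
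\begin{equation}\label{Eq:tan}
\begin{aligned}
E(x)\leq0&\ \Longrightarrow\ M_\theta(x)|_{x^\perp}\text{ has a positive eigenvalue},\\
E(x)\geq0&\ \Longrightarrow\ M_\theta(x)|_{x^\perp}\text{ has a negative eigenvalue}.
\end{aligned}
\end{equation}
In particular $M_0(x)\neq0$. Since $a_0:M_0=0$, the matrix $M_0(x)$ is indefinite. So is $M_1(x)$.

Let $\zeta$ be a smooth convex function with $\zeta(s)=\max\{s,0\}$ for $|s|\geq1$ and $\zeta''>0$ on $(-1,1)$. For small $\eta>0$, define
\[
H^\eta=H_0+\eta\,E\,\zeta\Big(\frac{r-1}\eta\Big).
\]
Then $H^\eta=H_0$ for $r\leq1-\eta$ and $H^\eta=H_1$ for $r\geq1+\eta$. In the remaining shell, put $s=(r-1)/\eta$ and $\bar x=x/r$. Direct computation gives
\begin{equation}\label{Eq:hess}
D^2H^\eta(x)=M_{\zeta'(s)}(\bar x)+\eta^{-1}E(x)\,\zeta''(s)\,\bar x\otimes\bar x+O(\eta).
\end{equation}

We claim that $D^2H^\eta$ is indefinite on $|r-1|\leq\eta$ when $\eta$ is small. Otherwise there are $\eta_i\to0$ and points $x_i\to x\in S$, with $s_i\to s\in[-1,1]$, at which $P_i=D^2H^{\eta_i}(x_i)$ is not indefinite. Put $\theta=\zeta'(s)$. The rank one term in \eqref{Eq:hess} vanishes on $x_i^\perp$, so $P_i|_{x_i^\perp}$ converges to $M_\theta(x)|_{x^\perp}$.

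If $E(x)=0$, this limit is indefinite by \eqref{Eq:tan}, a contradiction. Suppose that $E(x)<0$; the case $E(x)>0$ is symmetric. By \eqref{Eq:tan}, $P_i$ has a positive eigenvalue for large $i$. It also has a negative one:
\begin{itemize}
\item if $|s|<1$, then $P_i(\bar x_i,\bar x_i)\to-\infty$;
\item if $|s|=1$, then $\theta\in\{0,1\}$, so $M_\theta(x)$ has a negative eigenvalue, and the rank one term in \eqref{Eq:hess} is nonpositive.
\end{itemize}
This contradiction proves the claim.

Thus $D^2H^\eta$ is indefinite on $1-\eta\leq r\leq r_1$, while $a_0:D^2H^\eta=0$ on $r<1-\eta$. Lemma \ref{Th:coeff} provides the required coefficient field, and scaling back proves (i). \qed

\section{Proof of Theorems \ref{Th:main} and \ref{Th:quot}}\label{Sec:main}

Let $h$ be as in Theorem \ref{Th:main}(i), and let $\tilde h$ be its $1$-homogeneous extension. We take $k=h$ in \eqref{Eq:lT}. Then $T=\nabla_S^2h+hI$, and $\ell_x(z)=\nabla\tilde h(x)\cdot z$ is linear. So Theorem \ref{Th:Cauchy} gives $a$ and $H$ with
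\[
a:D^2H=0\ \text{ in }B,\qquad H=H_r=h\ \text{ on }S.
\]
We may assume that $\tr a=n$. Extend $a$ to a normalized field on $\R^n$ with $a=I$ for $|\xi|\geq2$. Extend $H$ to a smooth function supported in $\{|\xi|<2\}$.

For small $\varepsilon$, the function $w(\xi)=|\xi|^2/2+\varepsilon H(\xi)$ is uniformly convex. On $S$ we have $\nabla w(\xi)=\xi+\varepsilon\nabla\tilde h(\xi)$, which is the point of $\partial\Omega_\varepsilon$ with normal $\xi$. Hence $\nabla w$ is a diffeomorphism from $\overline B$ onto $\overline\Omega_\varepsilon$. Define $u$ by the Legendre transform
\[
u(\nabla w(\xi))=\xi\cdot\nabla w(\xi)-w(\xi)-\tfrac12.
\]
At the point $\nabla w(\xi)$ we have
\[
\nabla u=\xi,\qquad D^2u=\big(I+\varepsilon D^2H(\xi)\big)^{-1}.
\]
For $\xi\in S$ it follows that $u=\varepsilon(H_r-H)=0$ and $\nabla u=\nu$. So both boundary conditions hold. Moreover,
\[
\frac{\sigma_{n-1}}{\sigma_n}\big(a(\nabla u)^{-1}D^2u\big)=a:(D^2u)^{-1}=\tr a+\varepsilon\,a:D^2H=n.
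\]
This proves Theorem \ref{Th:quot}.

Next put $Q=(I+\varepsilon D^2H)^{1/2}$ and $A=n\,QaQ/\tr(QaQ)$. This field is normalized, it equals $I$ for $|\xi|\geq2$, and it converges uniformly to $a$ as $\varepsilon\to0$. Since $I-D^2u=\varepsilon\,Q^{-1}D^2H\,Q^{-1}$, we have
\[
QaQ:(I-D^2u)=\varepsilon\,a:D^2H=0.
\]
Thus $A(\nabla u):D^2u=\tr A=n$, which proves Theorem \ref{Th:main}(i).

For (ii), suppose that $h-\ell$ does not change sign for some linear $\ell$, and that $u$ solves \eqref{Eq:main} on $\Omega_\varepsilon$. Comparing support functions, we find a unit ball $B'$ with $B'\subset\Omega_\varepsilon$ or $\Omega_\varepsilon\subset B'$. Translate $B'$, keeping the inclusion, until the two boundaries touch at a point $y$. Let $v=(|x-x_0|^2-1)/2$, where $x_0$ is the centre of $B'$.

We have $u<0$ in $\Omega_\varepsilon$ and $v<0$ in $B'$, so $u-v$ has one sign on the boundary of the smaller domain. In that domain $A(\nabla u):D^2(u-v)=0$. At $y$, the function $u-v$ vanishes together with its gradient. The Hopf lemma gives $u\equiv v$ in the smaller domain, and hence $\Omega_\varepsilon=B'$. Then $h$ is linear, which contradicts $\nabla_S^2h+hI\neq0$. \qed

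\section{A principal eigenvalue}\label{Sec:eigen}

In this section $n=2p$ and $x=(x',x'')\in\R^p\times\R^p$. We put
\[
X=|x'|^2,\qquad Y=|x''|^2,\qquad \sigma=X+Y,\qquad \tau=X-Y,\qquad m=1+\frac2p.
\]
All functions are $O(p)\times O(p)$-invariant. The words \emph{even} and \emph{odd} refer to the involution $\iota(x',x'')=(x'',x')$.

\subsection{A family of convex domains}

The polynomial
\[
U=\frac\sigma2+\frac{X^2+Y^2-2mXY}4
\]
satisfies $\Delta U=2p$. Its gradient is $(\alpha x',\beta x'')$, where $\alpha=1+X-mY$ and $\beta=1+Y-mX$. The eigenvalues of $D^2U$ are $\alpha$, $\beta$ and those of the matrix
\[
\begin{pmatrix}\alpha+2X&-2m\sqrt{XY}\\-2m\sqrt{XY}&\beta+2Y\end{pmatrix}.
\]
This matrix has determinant
\[
J=\alpha\beta+2(\alpha Y+\beta X)-4(m^2-1)XY.
\]

Consider the star-shaped set $K=\{\sigma/2+\tau^2/4\leq3/5\}$. On $K$ we have $|\tau|<0.85$, because $|\tau|\leq\sigma$. For the limiting value $m=1$,
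\[
U=\frac\sigma2+\frac{\tau^2}4,\qquad\alpha=1+\tau,\qquad\beta=1-\tau,\qquad J=1-\tau^2+2(\sigma-\tau^2),
\]
so $\alpha$, $\beta$ and $J$ are positive on $K$. By continuity in $(X,Y,m)$, for large $p$ we have $\alpha,\beta>0$ and $D^2U>0$ on $K$, and $U>0.55$ on $\partial K$. The sets
\[
D_\lambda=\{x\in K:U<\lambda\},\qquad0<\lambda\leq0.55,
\]
are then star-shaped with positively curved boundary. Hence they are smooth and uniformly convex.

The vector field $Z=(D^2U)^{-1}\nabla U$ points strictly outward along $\partial D_\lambda$. Inverting the matrix above, we find
\begin{equation}\label{Eq:Z}
\begin{gathered}
Z\cdot\nabla X=\frac{2X}J\big(\alpha\beta+2Y(\alpha+m\beta)\big),\qquad
Z\cdot\nabla Y=\frac{2Y}J\big(\alpha\beta+2X(\beta+m\alpha)\big),\\
Z\cdot\nabla\tau=\frac{2\alpha\beta-4(m^2-1)XY}J\,\tau.
\end{gathered}
\end{equation}

\subsection{An oblique Dirichlet-to-Neumann operator}

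Identify $\partial D_\lambda$ with $S$ by radial projection. Let $\mathcal X$ and $\mathcal Y$ be the spaces of invariant functions in $C^{4,1/2}(S)$ and $C^{3,1/2}(S)$. Define $\mathcal N_\lambda:\mathcal X\to\mathcal Y$ by
\[
\mathcal N_\lambda f=Z\cdot\nabla\varphi,
\]
where $\varphi$ is the harmonic extension of $f$ to $D_\lambda$. This operator depends smoothly on $\lambda$ and preserves parity. By the theory of the oblique derivative problem \cite[Section 6.7]{GT}, $\mathcal N_\lambda+1$ is an isomorphism.

\begin{lemma}\label{Th:eigen}
Let $p$ be large. For $0<\lambda\leq1/2$, the operator $\mathcal N_\lambda$ on odd functions has a real, algebraically simple eigenvalue $\mu(\lambda)$ with eigenfunction $f_\lambda$, both continuous in $\lambda$. Moreover, $\mu(\lambda)>1$ for small $\lambda$, and $\mu(1/2)<1$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the cone of odd functions in $\mathcal Y$ which are nonnegative where $\tau>0$. Its interior consists of the functions satisfying $f\geq c\tau$ on $\{\tau>0\}$ for some $c>0$. We first show that the compact operator $(\mathcal N_\lambda+1)^{-1}$ maps $\mathcal C\setminus\{0\}$ into this interior.

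Let $f\in\mathcal C\setminus\{0\}$, and let $\varphi$ be harmonic in $D_\lambda$ with $Z\cdot\nabla\varphi+\varphi=f$ on $\partial D_\lambda$. Then $\varphi$ is odd, so it vanishes on $\{\tau=0\}$. The maximum principle and the Hopf lemma give $\varphi>0$ on $\overline D_\lambda\cap\{\tau>0\}$.

To treat $\partial D_\lambda\cap\{\tau=0\}$, use the planar coordinates $y_1=|x'|+|x''|$ and $y_2=|x'|-|x''|$. In these coordinates $\varphi$ is odd in $y_2$. Near the point in question it solves an elliptic equation whose principal part is the Laplacian, and the boundary meets $\{y_2=0\}$ orthogonally. Suppose that $\partial_2\varphi=0$ at this corner. By oddness, $\varphi$, $\nabla\varphi$, $\partial_1^2\varphi$ and $\partial_2^2\varphi$ all vanish there. Serrin's corner lemma \cite[Lemma 2]{Serrin} then gives $\partial_1\partial_2\varphi<0$. So the derivative of $f$ along the boundary, in the direction of increasing $y_2$, equals $(Z\cdot\nabla y_1)\,\partial_1\partial_2\varphi<0$. This contradicts $f\in\mathcal C$. Hence $\partial_2\varphi>0$ at the corner, and $\varphi|_{\partial D_\lambda}$ lies in the interior of $\mathcal C$.

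By the Krein--Rutman theorem, the spectral radius of $(\mathcal N_\lambda+1)^{-1}$ on odd functions is a positive, algebraically simple eigenvalue. We write it as $1/(\mu(\lambda)+1)$. It depends continuously on $\lambda$, and so does its normalized positive eigenfunction. The theorem also gives a functional $\Theta$, positive on $\mathcal C\setminus\{0\}$, such that
\begin{equation}\label{Eq:test}
\Theta(Z\cdot\nabla\varphi-\varphi)=(\mu(\lambda)-1)\,\Theta(\varphi)
\end{equation}
for every odd harmonic polynomial $\varphi$.

Take first $\varphi=\tau$. By \eqref{Eq:Z}, $(Z\cdot\nabla\tau-\tau)/\tau\to1$ as $x\to0$. So \eqref{Eq:test} gives $\mu(\lambda)>1$ for small $\lambda$.

For $\lambda=1/2$, take
\[
\varphi=\tau-\frac{\tau^3}3+\frac4p\,XY\tau.
\]
It is harmonic, since $\Delta\tau=0$, $\Delta\tau^3=24\sigma\tau$ and $\Delta(XY\tau)=2p\sigma\tau$. By \eqref{Eq:Z}, the quotients $\varphi/\tau$ and $(Z\cdot\nabla\varphi-\varphi)/\tau$ are continuous functions of $(X,Y,1/p)$ up to $1/p=0$.

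At $1/p=0$, on the level set $U=1/2$, we have
\[
\sigma=1-\frac{\tau^2}2,\qquad J=3-4\tau^2,\qquad\tau^2\leq(\sqrt3-1)^2<0.54.
\]
There $\varphi/\tau=1-\tau^2/3>0$, and
\[
\frac{Z\cdot\nabla\varphi-\varphi}\tau=\frac{2(1-\tau^2)^2}{3-4\tau^2}-1+\frac{\tau^2}3=-\frac{1-\tau^2-\frac23\tau^4}{3-4\tau^2}<0.
\]
Both strict inequalities persist on $\partial D_{1/2}$ for large $p$. So \eqref{Eq:test} gives $\mu(1/2)<1$.
\end{proof}

\section{Proof of Theorem \ref{Th:torsion}}\label{Sec:torsion}

Fix a large $p$, and choose $\lambda_1\in(0,1/2)$ with $\mu(\lambda_1)>1$. From now on $\lambda\in[\lambda_1,1/2]$. Let $W=U\circ(\nabla U)^{-1}$ on $\nabla U(D_{0.55})$. This function is smooth and even, and $\nabla W(\nabla U)=Z$.

\emph{The nonlinear equation.} For small $f\in\mathcal X$, let $D_{\lambda,f}$ be the domain obtained from $D_\lambda$ by moving each boundary point radially by $-f/U_r$. Let $u$ solve $\Delta u=2p$ in $D_{\lambda,f}$ with zero boundary values. Let $\mathcal E$ be a finite dimensional space of smooth even functions on $S$, to be chosen below. For $\psi\in\mathcal E$, define
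\[
\Phi(\lambda,f,\psi)=\Big(W(\nabla u)-\lambda-\psi\big(\nabla u/|\nabla u|\big)\Big)\Big|_{\partial D_{\lambda,f}}\in\mathcal Y.
\]
Pulling the Dirichlet problem back to a fixed domain shows that $\Phi$ is smooth. Clearly $\Phi(\lambda,0,0)=0$.

Under a boundary displacement $\dot x$ with $\nabla U\cdot\dot x=-f$, the first variation of $u$ is the harmonic extension $\varphi$ of $f$. The boundary gradient then varies by $\nabla\varphi+D^2U\,\dot x$. Taking the scalar product with $Z$, we see that the derivative of $\Phi$ in $(f,\psi)$ at $(0,0)$ is
\begin{equation}\label{Eq:lin}
(f,\psi)\longmapsto(\mathcal N_\lambda-1)f-\psi\circ\nu_\lambda,
\end{equation}
where $\nu_\lambda$ is the Gauss map of $\partial D_\lambda$.

\emph{Choice of $\mathcal E$.} The operator $\mathcal N_\lambda-1$ is Fredholm. Modulo its range, each $y\in\mathcal Y$ equals $2(\mathcal N_\lambda+1)^{-1}y\in\mathcal X$, which is a limit in $\mathcal Y$ of smooth functions. So the cokernel is spanned by smooth functions. The map $\nu_\lambda$ is an equivariant diffeomorphism. Hence for each $\lambda$ we can choose $\mathcal E$ so that \eqref{Eq:lin}, restricted to even functions, is onto the even part of $\mathcal Y$. Surjectivity is an open condition and $[\lambda_1,1/2]$ is compact, so one space $\mathcal E$ works for all $\lambda$.

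\emph{Symmetry breaking.} For $v\in\mathcal X$, write $v=v_e+v_o$ for its even and odd parts. With $s\in\R$, consider
\[
\Psi(t,\lambda;v,\psi,s)=t^{-1}\Phi\big(\lambda,t(f_\lambda+v),t\psi\big)-\big(\mu(\lambda)-1+s\big)(f_\lambda+v_o).
\]
This map extends to $t=0$. The extension is continuous, and it is continuously differentiable in $(v,\psi,s)$. At $t=0$ it vanishes for $(v,\psi,s)=0$, and its derivative there is
\[
(v,\psi,s)\longmapsto\big[(\mathcal N_\lambda-1)v_e-\psi\circ\nu_\lambda\big]+\big[(\mathcal N_\lambda-\mu(\lambda))v_o-sf_\lambda\big].
\]
The first bracket is onto the even functions by the choice of $\mathcal E$. The second is onto the odd functions because $\mu(\lambda)$ is algebraically simple. The kernel is finite dimensional, so a partition of unity in $\lambda$ gives a continuous family of right inverses.

The implicit function theorem now yields a continuous solution $(v,\psi,s)(t,\lambda)$ of $\Psi=0$, defined for small $|t|$ and all $\lambda\in[\lambda_1,1/2]$, which vanishes at $t=0$. Fix a small $t\neq0$. By Lemma \ref{Th:eigen}, the function $\mu(\lambda)-1+s(t,\lambda)$ has opposite signs at the two endpoints, so it vanishes at some $\lambda$. For this $\lambda$, and for $f=t(f_\lambda+v)$, we have
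\[
\Phi(\lambda,f,t\psi)=0.
\]
Let $\Omega=D_{\lambda,f}$. The odd part of $f$ is nonzero, so $\iota(\Omega)\neq\Omega$.

\emph{Proof of (i).} The domain $\Omega$ is close to $D_\lambda$ in $C^{4,1/2}$. By Schauder estimates, the harmonic function $u-(U-\lambda)$ is small in $C^{4,1/2}(\overline\Omega)$. Thus $\Omega$ and $u$ are uniformly convex.

The hypersurface $\nabla U(\partial D_\lambda)$ is a radial graph over $S$, and $\xi\cdot\nabla W>0$ along it. So the nearby solutions of $W(\xi)-t\psi(\xi/|\xi|)=\lambda$ form a radial graph $\Gamma=\{g(\nu)\nu:\nu\in S\}$, where $g$ is smooth, positive and even. The equation $\Phi=0$ says that $\nabla u\in\Gamma$ on $\partial\Omega$, that is, $u_\nu=g(\nu)$.

The Legendre transform $w$ of $u$ is defined on the smooth domain bounded by $\Gamma$. It solves the elliptic equation $\tr (D^2w)^{-1}=2p$, with the oblique condition $\xi\cdot\nabla w=w$ on $\Gamma$. By Schauder theory $w$ is smooth up to the boundary. Hence $\Omega$ and $u$ are smooth.

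Since $g$ is even, $u\circ\iota$ solves \eqref{Eq:g} on $\iota(\Omega)$ with the same $g$. The domains $\Omega$ and $\iota(\Omega)$ are distinct, and both are symmetric about the origin. So they are not translates of each other.

\emph{Proof of (ii).} Write $r_1=|x'|$ and $r_2=|x''|$. We have $\partial_{r_i}^2U-r_i^{-1}\partial_{r_i}U=2r_i^2$. The difference $u-(U-\lambda)$ is even in each $r_i$ and small in $C^4$. So, for small $t$, Taylor's formula gives
\[
\partial_{r_i}^2u\geq r_i^{-1}\partial_{r_i}u\qquad\text{in }\overline\Omega,\quad i=1,2.
\]
Restrict $u$ to the subspace $\R^{n_1}\times\R^{n_2}\subset\R^p\times\R^p$. Since $n_i\geq2$, the smallest eigenvalue of the $i$-th diagonal block of its Hessian is $r_i^{-1}\partial_{r_i}u$. Therefore the restriction satisfies
\[
F(D^2u)=\sum_{i=1}^2\Big(\partial_{r_i}^2u+\frac{p-1}{r_i}\,\partial_{r_i}u\Big)=2p.
\]
The same is true for $u\circ\iota$. Along the subspace, the gradients of both functions are tangent to it, so the boundary conditions are preserved. The sections of $\Omega$ and $\iota(\Omega)$ are smooth, uniformly convex and symmetric about the origin. They are distinct, because an invariant domain is determined by its section. This completes the proof. \qed

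\end{document}
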